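\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ar}{\mathcal{A}_r}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
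\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\vg}{\vec{\gamma}}
\newcommand{\vd}{\vec{\delta}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title{\Large\bf Two-point invariants of the symmetric product of $\Ar$\\ from the WDVV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Cheong and Gholampour for the two-point extended equivariant Gromov-Witten invariants of $[\Sym^n(\Ar)]$. To first order in $t_1+t_2$, the WDVV equation is a linear differential equation in the variable that counts simple branch points. Its initial value involves only covers of genus zero, and its solution is a vertex operator. Expanding this operator gives both the factorization of the invariants and their expression in one-part double Hurwitz numbers. No fixed loci of nonconstant twisted maps have to be analyzed.
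\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Overview}

\subsection{Results}
Let $\Ar$ be the minimal resolution of $\bC^2/\mu_{r+1}$, with exceptional curves $E_1,\ldots,E_r$ and with the action of $\bT=(\bC^\times)^2$ induced from $\bC^2$. The Crepant Resolution Conjecture of Bryan and Graber \cite{BG} compares the equivariant quantum cohomology of the stack $[\Sym^n(\Ar)]$ with that of $\Hilb^n(\Ar)$. Cheong \cite{C1} verified the comparison for quantum multiplication by divisors. His main theorem evaluates the two-point extended invariants
$$
\langle \mu(\vg),\nu(\vd)\rangle_{(a,\beta)},\qquad \beta\neq0.
$$
Here $\mu(\vg)$ and $\nu(\vd)$ are cohomology-weighted partitions of $n$, $\beta$ is a curve class on $\Ar$, and $a$ is the number of additional simple branch points. The definitions are recalled in Sections \ref{s:CR} and \ref{s:GW}.

The purpose of this article is to give a simpler proof of that theorem \cite[Theorem 0.1]{C1}. We state it in its precise form \cite[Theorems 4.8 and 4.11]{C1}, whose second half is joint work of Cheong and Gholampour \cite{CG1}. Put $\hbar=t_1+t_2$, and call the classes $\cE=E_i+\cdots+E_j$, $i\le j$, the \emph{roots}.

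\begin{theorem}\label{main}
Let $n,r\geq1$, $a\geq0$ and $\beta\neq0$. Let $\mu(\vg)$, $\nu(\vd)$ be partitions of $n$ weighted by equivariant classes on $\Ar$.
\begin{enumerate}
\item[(i)] We have
$$
\langle \mu(\vg),\nu(\vd)\rangle_{(a,\beta)}
=\sum\langle\theta(\vec\xi_1)\,|\,\theta(\vec\xi_2)\rangle\,
\langle \mu'(\vg'),\nu'(\vd')\rangle^{\conn}_{(a,\beta)},
$$
summed over all decompositions $\mu(\vg)=\theta(\vec\xi_1)\mu'(\vg')$ and $\nu(\vd)=\theta(\vec\xi_2)\nu'(\vd')$ with $\mu',\nu'$ nonempty.
\item[(ii)] The connected invariant $\langle \mu(\vg),\nu(\vd)\rangle^{\conn}_{(a,\beta)}$ is zero unless $\beta=d\cE$ for a root $\cE$ and some $d>0$. In that case, with $2g-2=a-\ell(\mu)-\ell(\nu)$, it equals
\begin{multline*}
\frac{|\Aut(\mu)|\,|\Aut(\nu)|}{|\Aut(\mu(\vg))|\,|\Aut(\nu(\vd))|}
\prod_i(\cE\cdot\gamma_i)\prod_j(\cE\cdot\delta_j)\\
\times\frac{\hbar\,(-1)^g d^{a-1}}{n^{a-2}}
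\sum_{a_1+a_2=a}\frac{H(\mu,(2)^{a_1},(n))\,H(\nu,(2)^{a_2},(n))}{a_1!\,a_2!}.
\end{multline*}
\end{enumerate}
\end{theorem}

The sum of Hurwitz numbers vanishes if $g$ is not an integer. Both parts of the theorem come from one operator identity. Define $\Theta_\beta$ by
\begin{equation}\label{Theta}
\hbar\,\langle v\,|\,\Theta_\beta\, v'\rangle=\sum_{a\geq0}\langle v,v'\rangle_{(a,\beta)}\,u^a.
\end{equation}
Let $\fp_k(\gamma)$ be the Heisenberg operators on Chen-Ruan cohomology, and write $\sn(u)=2\sin(u/2)$. For a root $\cE$ and $d>0$, put
\begin{equation}\label{Omega}
\Omega_{d\cE}=\frac{1}{d\,\sn(du)^2}
\Big([y^0]\no{\exp\sum_{k\neq0}\frac{\sn(kdu)}{k}\,\fp_k(\cE)\,y^{-k}}-1\Big).
\end{equation}
For every other $\beta\ne0$, put $\Omega_\beta=0$.

\begin{theorem}\label{operator}
For all $\beta\neq0$, we have $\Theta_\beta=\Omega_\beta$.
\end{theorem}

The idea of the proof is as follows. Invariants of nonzero degree are divisible by $\hbar$, so the WDVV equation modulo $\hbar^2$ is linear in them. This linear equation determines $\Theta_\beta$ modulo $\hbar$ from its value at $u=0$. At $u=0$ there are no simple branch points, and the invariants reduce to the genus zero invariants of the surface. The operator $\Omega_\beta$ solves the same equation with the same initial value. A degree count then turns the congruence into an equality.

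\subsection{Relation to earlier work}
The proof in \cite{C1,CG1} uses virtual localization; these two papers were combined for publication in \cite{CG2}. It classifies fixed loci by their $\hbar$-valuation, computes their virtual normal bundles and their degrees over moduli spaces of curves, and establishes a cancellation among them. This gives (i), and a second localization calculation gives (ii). In the proof below, all of these steps are replaced by Proposition \ref{initial} and Lemmas \ref{unique}--\ref{solution}.

The trigonometric series in \eqref{Phi} first appeared in Maulik's evaluation of the relative theory of $\Ar\times\bP^1$ in all genera \cite{M}. Maulik and Oblomkov \cite{MO} found the corresponding operator on the Hilbert scheme. For projective targets, Nesterov \cite{N} relates symmetric products to relative theories by wall-crossing. A proof along those lines would need both the wall-crossing and Maulik's evaluation, and we use neither.

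Besides the foundations of Gromov-Witten theory, Theorems \ref{main} and \ref{operator} rely on three standard results: the genus zero invariants \eqref{surface} of $\Ar$, Mumford's relation \eqref{mumford}, and the boson-fermion correspondence \eqref{bf}.

Several ideas are borrowed.
\begin{itemize}
\item Computing modulo $\hbar^2$ and finishing with a degree bound is the method of Okounkov and Pandharipande \cite{OP2}, also used in \cite{MO}. Our degree count is the one in \cite[Section 4.4.1]{C1}.
\item The deformation argument for divisibility by $\hbar$ is as in \cite{BGh}, and the calculation in degree zero is the antidiagonal specialization of \cite{BP}.
\item The comparison of a twisted map with the stable map defined by its cover is due to Costello \cite{Co}.
\item Reconstruction from WDVV goes back to Kontsevich and Manin \cite{KM}.
\end{itemize}
What is new, to our knowledge, is the observation that the linearized WDVV equation fixes the entire dependence on $u$, together with the resulting proof.

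\subsection{Outline of the paper}
Sections \ref{s:surface} and \ref{s:CR} collect facts about the surface and about Chen-Ruan cohomology. Section \ref{s:GW} defines the invariants and describes the quantum product at $\hbar=0$. Section \ref{s:div} proves Theorems \ref{main} and \ref{operator}. Section \ref{s:compare}, which is not needed for these proofs, recovers the comparisons of \cite{C1} with $\Hilb^n(\Ar)$ and $\Ar\times\bP^1$.

\subsection{Notation and convention}
\begin{enumerate}
\item We write $A^i_\bT=H^{2i}_\bT(-;\bQ)$, so that $A^*_\bT(\mathrm{point})=\bQ[t_1,t_2]$. Integrals over noncompact spaces are defined by localization \cite{GP}.
\item $\cR$ is the local ring $\bQ[t_1,t_2]_{(\hbar)}$, and $\equiv$ denotes congruence modulo $\hbar$. A bar denotes base change along $\cR\to\bC(t_1)$, $t_2\mapsto-t_1$.
\item $\ii=\sqrt{-1}$ and $\varsigma(z)=e^{z/2}-e^{-z/2}$. Thus $\varsigma(\ii u)=\ii\,\sn(u)$.
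\item $[y^0]$ is the constant term in $y$. Colons denote normal ordering, in which operators of positive index act first.
\item A partition $\mu$ has length $\ell(\mu)$. The group $\Aut(\mu)$ permutes its equal parts, and $\fz_\mu=|\Aut(\mu)|\prod_i\mu_i$. The partition $(2,1^{n-2})$ is abbreviated to $(2)$.
\item $C_\mu\in\bQ[\fS_n]$ is the sum of the permutations of cycle type $\mu$, with $C_{(2)}=0$ if $n<2$. The Hurwitz number $H(\mu^1,\ldots,\mu^m)$ is $1/n!$ times the coefficient of the identity in $C_{\mu^1}\cdots C_{\mu^m}$.
\end{enumerate}

\section{The resolved surface}\label{s:surface}

Throughout, $X$ is a disjoint union of $N\geq1$ copies of $\Ar$, and a root of $X$ is a root of one of the copies. We prove Theorem \ref{operator} for $X$. The argument is the same for every $N$, and varying $N$ will isolate the connected invariants in Section \ref{s:conn}.

Write $\gamma\cdot\delta=\int_X\gamma\delta$ and $w=(r+1)t_1$. Each copy has fixed points $x_1,\ldots,x_{r+1}$, and at each of them the two tangent weights are congruent to $w$ and $-w$. Hence the classes $[x]$, $x\in X^\bT$, form an orthogonal basis of $A^*_\bT(X)\otimes\cR$, with $[x]\cdot[x]\equiv-w^2$.

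We regard a root $\cE=E_i+\cdots+E_j$ both as a curve class and as a compactly supported equivariant divisor. In particular $\cE\cdot1=0$. The tangent weights of $E_m$ at $x_m$ and $x_{m+1}$ are congruent to $-w$ and $w$ respectively, so
\begin{equation}\label{root}
\cE\equiv\frac{[x_{j+1}]-[x_i]}{w}.
\end{equation}

The genus zero invariants of the surface follow from the Aspinwall-Morrison formula by deformation \cite{BGh,M}. For $\beta\neq0$, they are
\begin{equation}\label{surface}
\langle\gamma,\delta\rangle^X_\beta=
\begin{cases}
\frac{\hbar}{d}\,(\cE\cdot\gamma)(\cE\cdot\delta)&\text{if $\beta=d\cE$ for a root $\cE$ and $d>0$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

We also need two consequences of the classical equations for $\Ar$.

\begin{lemma}\label{equations}
\begin{enumerate}
\item[(i)] $X$ is the zero locus of a regular invariant section of an equivariant bundle $\cV$ on a smooth $\bT$-variety $W$, projective over an affine variety, such that $\cV$ and $TW$ are globally generated and $H_2(X;\bZ)=H_2(W;\bZ)$.
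\item[(ii)] $X$ is the fiber over $0$ of a smooth equivariant family $\cX\to\bA^1$, where $\bA^1$ has weight $\hbar$, whose other fibers contain no complete curves.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $N=1$. Let $W=\bC^3\times(\bP^1)^r$, with coordinates $(\xi,\eta,\zeta)$ and $[A_m:B_m]$, $1\le m\le r$. Put $(A_0,B_0)=(\xi,1)$ and $(A_{r+1},B_{r+1})=(1,\eta)$. Define $\cX\subset W\times\bA^1$ by
$$
A_mB_{m+1}=(\zeta-m\epsilon)\,B_mA_{m+1},\qquad m=0,\ldots,r,
$$
where $\epsilon$ is the coordinate on $\bA^1$. The open sets $\{B_mA_{m+1}\neq0\}$ cover $\cX$, and each is an affine space with coordinates $A_m/B_m$, $B_{m+1}/A_{m+1}$, $\epsilon$. For $\epsilon=0$ these are the toric charts of $\Ar$, with $(\xi,\eta,\zeta)=(z_1^{r+1},z_2^{r+1},z_1z_2)$, and $E_m$ is a line in the direction of the $m$-th factor $\bP^1$. The $r+1$ equations are sections of globally generated line bundles. They are homogeneous for $\bT$ when $\epsilon$ has the weight of $\zeta$.

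If $\epsilon\neq0$, at most one factor $\zeta-m\epsilon$ vanishes. Starting from both ends of the chain, we see that $(\xi,\eta,\zeta)$ determines every $[A_m:B_m]$. So the fiber injects into $\bC^3$.
\end{proof}

\section{Chen-Ruan cohomology}\label{s:CR}

\subsection{Bases}
The sectors of $[\Sym^n(X)]=[X^n/\fS_n]$ are indexed by the partitions $\mu$ of $n$. With $\ell=\ell(\mu)$, the sector $\mu$ has age $n-\ell$. It is the quotient of $X^\ell$ by a group of order $\fz_\mu$ acting through $\Aut(\mu)$. For classes $\gamma_1,\ldots,\gamma_\ell$ on $X$, called labels, define classes on this sector by
$$
\mu[\vg]=\sum_{\sigma\in\Aut(\mu)}\gamma_{\sigma(1)}\otimes\cdots\otimes\gamma_{\sigma(\ell)},
\qquad
\mu(\vg)=\frac{\mu[\vg]}{|\Aut(\mu(\vg))|}.
$$
Here $\Aut(\mu(\vg))$ permutes the equal pairs $(\mu_i,\gamma_i)$. The second normalization is that of \cite{C1}. We mostly use the first, which is multilinear in the labels. The orbifold degree of $\mu[\vg]$ is $n+\sum_i(\deg\gamma_i-1)$. Distinct sectors are orthogonal for the orbifold Poincar\'e pairing, and
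\begin{equation}\label{pairing}
\langle\mu[\vg]\,|\,\mu[\vd]\rangle=\sum_{\sigma\in\Aut(\mu)}\prod_i\frac{\gamma_i\cdot\delta_{\sigma(i)}}{\mu_i}.
\end{equation}

Let $\cF_n$ be the equivariant Chen-Ruan cohomology of $[\Sym^n(X)]$ tensored with $\cR$. The pairing on $\cF_n$ is perfect. We write $\one$ for the identity class, and $(2)$ for the fundamental class of the sector $(2)$, which is zero if $n=1$. A class $\omega\in A^1_\bT(X)$ gives the untwisted divisor $D_\omega=\sum_{i=1}^n\mathrm{pr}_i^*\omega$.

Writing $\mu[\vg]=\prod_i\mu_i[\gamma_i]$ identifies $\cF=\bigoplus_n\cF_n$ with the space of polynomials in symbols $k[\gamma]$, $k\geq1$, which are linear in $\gamma$. For $k>0$, let $\fp_{-k}(\gamma)$ be $k$ times multiplication by $k[\gamma]$. Let $\fp_k(\gamma)$ be the derivation that sends $k[\delta]$ to $\gamma\cdot\delta$ and kills $l[\delta]$ for $l\neq k$. These are the usual Heisenberg operators \cite{QW}. They satisfy $[\fp_k(\gamma),\fp_{-k}(\delta)]=k\,\gamma\cdot\delta$, and $\fp_k(\gamma)$ is adjoint to $\fp_{-k}(\gamma)$ by \eqref{pairing}.

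\subsection{Symmetric functions}
Let $\Lambda$ be the ring of symmetric functions, with unit $|0\rangle$, power sums $p_k$ and the Hall pairing. For $k>0$, put $\alpha_{-k}=p_k$ and $\alpha_k=k\,\partial/\partial p_k$.

Identify the degree $n$ part of $\Lambda$ with the center of the group algebra of $\fS_n$ by $p_\mu/\fz_\mu\leftrightarrow C_\mu$. Then the pairing of $C_\mu$ with $C_\nu$ is $H(\mu,\nu)$, and the Schur functions $s_\rho$ are multiples of the primitive idempotents. Let $\sF$ be multiplication by $C_{(2)}$ in the center. By Frobenius' formula \cite[I.7]{Mac}, its eigenvalue on $s_\rho$ is
\begin{equation}\label{content}
\tfrac12\sum_{i\ge1}\big((\rho_i-i+\tfrac12)^2-(-i+\tfrac12)^2\big).
\end{equation}

Define operators $\sV_k(z)$, lowering degree by $k\in\bZ$, by
\begin{equation}\label{V}
\sum_{k\in\bZ}\sV_k(z)\,y^{-k}=\frac1{\varsigma(z)}\no{\exp\sum_{k\neq0}\frac{\varsigma(kz)}{k}\,\alpha_k\,y^{-k}}.
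\end{equation}
They are the operators $\cE_k(z)$ of \cite{OP1}, and the following properties are well known.

\begin{lemma}\label{vertex}
The operator $\sV_0(z)$ is diagonal in the Schur basis, and $[\sF,\sV_k(z)]=-k\,\partial_z\sV_k(z)$ for all $k$.
\end{lemma}

\begin{proof}
Identify $s_\rho$ with the semi-infinite wedge of the basis vectors indexed by $\rho_i-i+\frac12$, $i\geq1$. Let $\mathsf E_{lm}$, for $l,m\in\bZ+\frac12$, be the matrix units acting on such wedges, with the diagonal ones normalized to kill $|0\rangle$. The boson-fermion correspondence \cite[Lectures 5 and 6]{KR} states that
\begin{equation}\label{bf}
\sV_k(z)=\sum_m e^{z(m-k/2)}\,\mathsf E_{m-k,m}+\frac{\delta_{k,0}}{\varsigma(z)}.
\end{equation}
This gives the first claim. By \eqref{content}, $\sF=\sum_m\frac{m^2}2\mathsf E_{mm}$. Hence $[\sF,\mathsf E_{m-k,m}]=-k(m-k/2)\,\mathsf E_{m-k,m}$, which gives the second.
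\end{proof}

For $n>0$ we have $\sV_{-n}(0)=\alpha_{-n}$, and $\sF|0\rangle=0$. So the lemma gives $e^{z\sF/n}p_n=\sV_{-n}(z)|0\rangle$. Pairing with $p_\mu/\fz_\mu$ yields the formula of Goulden, Jackson and Vakil \cite{GJV} (see \cite{J} for this method):
\begin{equation}\label{GJV}
|\Aut(\mu)|\sum_{b\geq0}\frac{H(\mu,(2)^b,(n))}{b!\,n^{b-1}}\,z^b=\frac1{\varsigma(z)}\prod_i\frac{\varsigma(\mu_iz)}{\mu_i}.
\end{equation}

\subsection{Fixed point classes}\label{s:fixed}
Put $\kappa=\ii w$, so that $[x]\cdot[x]\equiv\kappa^2$. On $\bar\cF$, the operators $\alpha^x_k=\fp_k([x])/\kappa$ satisfy the same relations as the $\alpha_k$, and they commute for different $x$. Thus, as spaces with a pairing over $\bC(t_1)$,
$$
\bar\cF=\bigotimes_{x\in X^\bT}\Lambda.
$$
A superscript $x$ indicates the factor on which an operator acts. The degrees $\vec n=(n_x)$ in the factors split $\bar\cF_n$ into summands, which we call \emph{blocks}. The block $\vec n$ is the center of the group algebra of $\fS_{\vec n}=\prod_x\fS_{n_x}$.

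The fixed points of the inertia stack are indexed by tuples of partitions $\vec\lambda=(\lambda^x)$. Put $\ell(\vec\lambda)=\sum_x\ell(\lambda^x)$. The class $C_{\vec\lambda}=\bigotimes_x p_{\lambda^x}/\fz_{\lambda^x}$ is $\kappa^{-\ell(\vec\lambda)}$ times the weighted partition $\prod_{x,i}\lambda^x_i([x])$. Therefore it restricts to $\kappa^{\ell(\vec\lambda)}$ at the point $\vec\lambda$, and to zero at the other fixed points.

\section{Extended Gromov-Witten theory}\label{s:GW}

\subsection{Invariants and the quantum product}
We use the moduli spaces of genus zero twisted stable maps of \cite{AGV}. A twisted map $f:\mathcal C\to[\Sym^n(X)]$ amounts to an \'etale cover of $\mathcal C$ of degree $n$ together with a map from this cover to $X$. On coarse curves it gives an admissible cover $\tC\to C$ \cite{ACV} and a map $\tf:\tC\to X$. The degree of $f$ is $\beta=\tf_*[\tC]$. The obstruction theory relative to the stack of twisted curves is given by $H^*(\tC,\tf^*TX)$.

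The extended invariants are
$$
\langle v_1,\ldots,v_k\rangle_{(a,\beta)}=\frac1{a!}\,\langle v_1,\ldots,v_k,\underbrace{(2),\ldots,(2)}_{a}\rangle_\beta.
$$
The connected invariants are the contributions of the open and closed locus where $\tC$ is connected. By the virtual dimension formula, $\langle v,v'\rangle_{(a,\beta)}$ is homogeneous in $t_1,t_2$ of degree
\begin{equation}\label{degree}
\deg v+\deg v'-(2n-1).
\end{equation}

Quantum multiplication by $v$ is the operator $\sum_\beta s^\beta Q_\beta(v)$, where
$$
\langle v'\,|\,Q_\beta(v)\,v''\rangle=\sum_{a\geq0}\langle v',v,v''\rangle_{(a,\beta)}\,u^a.
$$
The WDVV equation \cite{AGV} says that quantum multiplication operators commute:
\begin{equation}\label{wdvv}
\sum_{\beta_1+\beta_2=\beta}[Q_{\beta_1}(v),Q_{\beta_2}(v')]=0.
\end{equation}
For $\beta\neq0$, the definition of the extended invariants, the divisor equation and the fundamental class axiom give, respectively,
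\begin{equation}\label{axioms}
Q_\beta((2))=\hbar\,\partial_u\Theta_\beta,\qquad
Q_\beta(D_\omega)=\hbar\,(\omega\cdot\beta)\,\Theta_\beta,\qquad
\Theta_\beta\one=0.
\end{equation}

\subsection{Nonzero degree}

\begin{lemma}\label{divisible}
Let $\beta\neq0$. An invariant of degree $\beta$ lies in $\hbar\,\bQ[t_1,t_2]$ if its insertions are nonlocalized classes and one of them has compact support. Consequently $\Theta_\beta$ and $Q_\beta(v)/\hbar$, for $v\in\cF_n$, lie in $\End_\cR(\cF_n)[[u]]$.
\end{lemma}

\begin{proof}
Let $\cM$ be the moduli space. Its evaluation maps are proper, because $\Sym^n(X)$ is projective over an affine variety. So it suffices to show that $[\cM]^\vir$ is divisible by $\hbar$.

Let $\cM'\to\bA^1$ be the corresponding space of maps to the symmetric products of the fibers of $\cX\to\bA^1$. By deformation invariance, $[\cM]^\vir=0^![\cM']^\vir$. The divisor $0\in\bA^1$ has class $\hbar$, so $[\cM]^\vir$ pushes forward to $\hbar\,[\cM']^\vir$. By Lemma \ref{equations}(ii), the closed embedding $\cM\subset\cM'$ is bijective. Hence this pushforward is an isomorphism, and the first claim follows.

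The second claim holds because partitions labelled by fixed points have compact support and span $\cF_n$ over $\cR$.
\end{proof}

\subsection{Degree zero}

\begin{lemma}\label{zero}
For $v\in\cF_n$, the operator $Q_0(v)$ lies in $\End_\cR(\cF_n)[[u]]$. Its reduction $M_v$ modulo $\hbar$ is independent of $u$ and is diagonal in the basis $\bigotimes_xs_{\rho^x}$. Moreover, $M_{(2)}=\kappa\sum_x\sF^x$, and $M_{D_\omega}$ acts on the block $\vec n$ by the scalar $\sum_xn_x\,\omega|_x$.
\end{lemma}

\begin{proof}
The fixed locus in the space of $m$-pointed maps of degree zero is $\coprod_{\vec n}\overline M_{0,m}(\mathcal B\fS_{\vec n})$. It is smooth of dimension $m-3$, and the insertions restrict to scalars on its components.

Suppose that a connected component of $\tC$, of genus $h$ and with Hodge bundle $\mathbb E$, maps to a fixed point with tangent weights $w_1,w_2$. Its factor in the inverse Euler class of the virtual normal bundle is
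\begin{equation}\label{mumford}
\frac{e(\mathbb E^\vee\otimes w_1)\,e(\mathbb E^\vee\otimes w_2)}{w_1w_2}\equiv\kappa^{2h-2}.
\end{equation}
The left side has coefficients in $\cR$, and the congruence is Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ \cite{Mu}. So modulo $\hbar$ the integrand is a scalar on each component, and only $m=3$ contributes. This proves independence of $u$.

For three branch points of types $\vec\lambda,\vec\mu,\vec\nu$ in one block, the Riemann-Hurwitz formula gives $\sum(2h-2)=n-\ell(\vec\lambda)-\ell(\vec\mu)-\ell(\vec\nu)$. Using the restrictions found in Section \ref{s:fixed}, we get
$$
\langle C_{\vec\lambda},C_{\vec\mu},C_{\vec\nu}\rangle_0\equiv\kappa^n\prod_xH(\lambda^x,\mu^x,\nu^x).
$$
Thus $M_{C_{\vec\lambda}}$ is $\kappa^n$ times multiplication by $C_{\vec\lambda}$ in the group algebra on its own block, and is zero on the other blocks. In particular it is diagonal in the Schur basis.

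Finally, restriction to the fixed points shows that the component of $(2)$ in the block $\vec n$ is $\kappa^{1-n}$ times the sum of the transpositions of $\fS_{\vec n}$. Likewise, the component of $D_\omega$ is $\kappa^{-n}\sum_xn_x\,\omega|_x$ times the identity element.
\end{proof}

\section{Divisor operators}\label{s:div}

Fix $n\geq1$ and $\beta\neq0$. We first write out the matrix elements of $\Omega_\beta$. For $\beta=d\cE$, put
\begin{equation}\label{Phi}
\Phi_\beta(\mu[\vg],\nu[\vd])=\frac1{d\,\sn(du)^2}
\prod_i\frac{\sn(\mu_idu)}{\mu_i}(\cE\cdot\gamma_i)\prod_j\frac{\sn(\nu_jdu)}{\nu_j}(\cE\cdot\delta_j),
\end{equation}
and put $\Phi_\beta=0$ for other $\beta$. In \eqref{Omega}, the exponential of the terms with $k>0$ is the substitution
$$
k[\delta]\longmapsto k[\delta]+\frac{\sn(kdu)}k\,(\cE\cdot\delta)\,y^{-k}.
$$
The exponential of the terms with $k<0$ is its adjoint, with $y$ inverted. Hence
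\begin{equation}\label{matrix}
\langle\mu[\vg]\,|\,\Omega_\beta\,\nu[\vd]\rangle
=\sum_{I,J}\langle\mu[\vg]_{I^c}\,|\,\nu[\vd]_{J^c}\rangle\;\Phi_\beta(\mu[\vg]_I,\nu[\vd]_J).
\end{equation}
Here $I$ and $J$ run over nonempty sets of indices with $\sum_{i\in I}\mu_i=\sum_{j\in J}\nu_j$, and a subscript selects the corresponding labelled parts. In particular, $\Omega_\beta$ is self-adjoint and is a power series in $u$, with
\begin{equation}\label{Omega0}
\Omega_{d\cE}\big|_{u=0}=\frac1d\sum_{k>0}\fp_{-k}(\cE)\,\fp_k(\cE).
\end{equation}

\subsection{Maps without simple branch points}

\begin{prop}\label{initial}
The operators $\Theta_\beta$ and $\Omega_\beta$ agree at $u=0$.
\end{prop}

\begin{proof}
We work in the variety $W$ of Lemma \ref{equations}(i), for which the relevant moduli spaces are smooth.

Consider a two-pointed twisted stable map to $[\Sym^n(W)]$ whose first marking lies in the sector $\mu$, and put $\ell=\ell(\mu)$. If $C$ is smooth, then $\tC\to C$ is the disjoint union of the cyclic covers $\bP^1\to\bP^1$ of degrees $\mu_i$. In general the cover can be smoothed. So $\tC$ always has $\ell$ connected components $\tC_i$, of arithmetic genus zero and of degrees $\mu_i$, each with one point over each marking. In particular, the second marking also lies in the sector $\mu$.

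Numbering the components so that $\tC_i$ has degree $\mu_i$ defines an \'etale cover of the moduli space, of degree $|\Aut(\mu)|$. Let $\cM_W$ be the open and closed part of this cover on which the components have given classes $\beta_1,\ldots,\beta_\ell$, with sum $\beta$. Stabilizing the maps $\tC_i\to W$ defines a proper morphism
$$
\phi:\cM_W\longrightarrow\cN_W=\prod_{i=1}^\ell\overline M_{0,2}(W,\beta_i),
$$
where $\overline M_{0,2}(W,0)$ is read as $W$. It is compatible with evaluation at the points over the markings. Define $\cM_X$ and $\cN_X$ in the same way.

A globally generated bundle on a nodal curve of genus zero has no $H^1$. Applied to $TW$, this shows that $\cM_W$ is smooth over the stack of twisted curves. So $\cM_W$ is smooth, and the maps with smooth domain are dense in it. The same holds for $\cN_W$.

Applied to $\cV$, the vanishing shows that the spaces $\bigoplus_iH^0(\tC_i,\tf^*\cV)$ form a vector bundle on $\cM_W$. It has a section with zero locus $\cM_X$. Stabilization does not change these spaces, so the bundle and the section are pulled back from $\cN_W$, where the zero locus is $\cN_X$. Functoriality of virtual classes gives
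$$
[\cM_X]^\vir=0^![\cM_W],\qquad[\cN_X]^\vir=0^![\cN_W],
$$
where $0^!$ is the Gysin map of the zero section. (See \cite{KKP}. For twisted curves see the proof of \cite[Proposition 5.1]{CGI}, which uses only the vanishing of $H^1$ along the maps in question.) Since $0^!$ commutes with $\phi_*$, it remains to compute the pushforward of the ordinary fundamental class $[\cM_W]$.

Let $S=\{i:\beta_i\neq0\}$, and let $U=\prod_i\mathrm{Mor}_{\beta_i}(\bP^1,W)$ be the space of parametrized maps. The automorphism group of the numbered cover $\coprod_i\bP^1\to(\bP^1,0,\infty)$, including automorphisms of the base, is the one-dimensional group
$$
G=\{(c_1,\ldots,c_\ell)\in(\bC^\times)^\ell:\ c_1^{\mu_1}=\cdots=c_\ell^{\mu_\ell}\}.
$$
On the dense open sets of maps with smooth domain, $\phi$ is the morphism
$$
[U/G]\longrightarrow[U/(\bC^\times)^S]
$$
induced by the projection $G\to(\bC^\times)^S$. If $|S|\geq2$, the target has smaller dimension than the source, and $\phi_*[\cM_W]=0$. If $S=\{i\}$, the projection is surjective with kernel of order $\prod_{j\neq i}\mu_j$, and $\phi_*[\cM_W]=[\cN_W]/\prod_{j\neq i}\mu_j$.

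Summing over $\beta_1,\ldots,\beta_\ell$ and dividing by $|\Aut(\mu)|$, we obtain
$$
\langle\mu[\vg],\mu[\vd]\rangle_{(0,\beta)}
=\sum_{\sigma\in\Aut(\mu)}\sum_{i}\langle\gamma_i,\delta_{\sigma(i)}\rangle^X_\beta\prod_{j\neq i}\frac{\gamma_j\cdot\delta_{\sigma(j)}}{\mu_j}.
$$
By \eqref{surface}, \eqref{pairing} and \eqref{Omega0}, this is the matrix element of $\hbar\,\Omega_\beta|_{u=0}$. Both operators preserve the sectors, so the proof is complete.
\end{proof}

\subsection{The linearized WDVV equation}
Choose $\omega\in A^1_\bT(X)$ such that $\omega\cdot\beta\neq0$ and the scalars $\sum_xn_x\,\omega|_x$ are distinct modulo $\hbar$ for distinct blocks of $\bar\cF_n$. A general $\omega$ will do. Indeed, combinations of the exceptional curves and of the constant $w$ on each copy realize arbitrary values $\omega|_x\in\bQ w$ modulo $\hbar$. Put $D=D_\omega$. By Lemma \ref{zero}, the blocks are exactly the eigenspaces of $M_D$, and every $M_v$ preserves them.

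Consider the following linear conditions on $\Psi\in\End(\bar\cF_n)[[u]]$:
\begin{enumerate}
\item[(a)] $[M_D,\partial_u\Psi]=(\omega\cdot\beta)\,[M_{(2)},\Psi]$;
\item[(b)] the block-diagonal part of $\Psi$ commutes with every $M_v$;
\item[(c)] $\Psi\one=0$.
\end{enumerate}

\begin{lemma}\label{unique}
A solution of \textup{(a)--(c)} that vanishes at $u=0$ is zero.
\end{lemma}

\begin{proof}
Let $\Psi'$ be the component of $\Psi$ from one block to a different block. Then (a) reads
$$
c\,\partial_u\Psi'=(\omega\cdot\beta)\,[M_{(2)},\Psi'],
$$
where $c\neq0$ is the difference of the two eigenvalues of $M_D$. Induction on the power of $u$ gives $\Psi'=0$. So $\Psi$ is block-diagonal. By (b) and (c), $\Psi v=\Psi M_v\one=M_v\Psi\one=0$ for every $v$.
\end{proof}

\begin{lemma}\label{linear}
The operator $\bar\Theta_\beta$ satisfies \textup{(a)--(c)}.
\end{lemma}

\begin{proof}
Take $v'=D$ in \eqref{wdvv}. By Lemma \ref{divisible}, the terms with $\beta_1$ and $\beta_2$ both nonzero are divisible by $\hbar^2$. Divide by $\hbar$, reduce modulo $\hbar$, and use \eqref{axioms}. The two remaining terms give
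$$
\big[M_D,\overline{Q_\beta(v)/\hbar}\,\big]=(\omega\cdot\beta)\,[M_v,\bar\Theta_\beta].
$$
For $v=(2)$ this is (a). For any $v$, the block-diagonal part of the left side is zero, which gives (b). Condition (c) is part of \eqref{axioms}.
\end{proof}

\begin{lemma}\label{solution}
The operator $\bar\Omega_\beta$ satisfies \textup{(a)--(c)}.
\end{lemma}

\begin{proof}
We may assume that $\beta=d\cE$, with $\cE=E_i+\cdots+E_j$. Condition (c) follows from \eqref{matrix}, since $\cE\cdot1=0$.

Put $x=x_i$, $x'=x_{j+1}$ and $z=\ii du$. By \eqref{root}, $\fp_k(\cE)\equiv\ii(\alpha^{x'}_k-\alpha^x_k)$, so that
$$
\sn(kdu)\,\fp_k(\cE)\equiv\varsigma(kz)\,\alpha^{x'}_k+\varsigma(-kz)\,\alpha^x_k,
\qquad \sn(du)^2=\varsigma(z)\varsigma(-z).
$$
Comparing \eqref{Omega} with \eqref{V}, we get an identity of Laurent series in $u$:
$$
d\,\bar\Omega_\beta=\sum_{k\in\bZ}B_k-\frac1{\sn(du)^2},\qquad B_k=\sV^{x'}_{-k}(z)\,\sV^x_k(-z).
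$$
The scalar term does not affect (a) or (b). The operator $B_k$ raises $n_{x'}$ by $k$ and lowers $n_x$ by $k$. So the sum is finite on $\bar\cF_n$, and its block-diagonal part is $B_0$. Both $B_0$ and $M_v$ are diagonal in the Schur basis, which proves (b).

By \eqref{root}, $\omega|_{x'}-\omega|_x\equiv w\,(\omega\cdot\cE)$. Lemmas \ref{zero} and \ref{vertex} therefore give
$$
[M_D,B_k]=kw\,(\omega\cdot\cE)\,B_k,\qquad
[M_{(2)},B_k]=\kappa k\,\partial_zB_k=\frac{kw}d\,\partial_uB_k.
$$
Hence each $B_k$ satisfies (a).
\end{proof}

\subsection{Proof of Theorem \ref{operator}}
Let $\Delta=\Theta_\beta-\Omega_\beta$. Proposition \ref{initial} and Lemmas \ref{unique}--\ref{solution} show that $\Delta\equiv0$.

The exceptional curves and the units of the components of $X$ form a basis of its cohomology over $\bQ(t_1,t_2)$. So it is enough to prove that $\langle\mu[\vg]\,|\,\Delta\,\nu[\vd]\rangle=0$ for labels from this basis. Suppose that $\vg$ contains $p$ units and $\vd$ contains $p'$ units. Since $\Delta$ is self-adjoint, we may assume that $p\leq p'$. Expanding the units in $\vg$ in fixed point classes, we may replace them by $p$ such classes. Now every $\gamma_i$ has compact support, and
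$$
\sum_i(\deg\gamma_i-1)+\sum_j(\deg\delta_j-1)=p-p'\leq0.
$$

By Lemma \ref{divisible} and \eqref{degree}, each $u$-coefficient of $\langle\mu[\vg]\,|\,\Theta_\beta\,\nu[\vd]\rangle$ is a homogeneous polynomial in $t_1,t_2$ of degree $p-p'$. The same holds for $\Omega_\beta$. Indeed, \eqref{matrix} is a $\bQ[[u]]$-combination of products of the polynomials $\gamma_i\cdot\delta_j$, $\cE\cdot\gamma_i$ and $\cE\cdot\delta_j$, in which every label occurs once.

Thus the $u$-coefficients of $\langle\mu[\vg]\,|\,\Delta\,\nu[\vd]\rangle$ are rational numbers. They lie in $\hbar\cR$, so they vanish. \qed

\subsection{Proof of Theorem \ref{main}}\label{s:conn}
Now let $\beta$ and all labels be classes on $\Ar$, and let $\pi:X=\Ar\times\{1,\ldots,N\}\to\Ar$ be the projection. Write $Z_c$ for the contribution to $\sum_a\langle\mu[\vg],\nu[\vd]\rangle_{(a,\beta)}u^a$ of the maps to $[\Sym^n(\Ar)]$ whose cover $\tC$ has $c$ connected components.

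To lift such a map to $[\Sym^n(X)]$ is to choose one of the $N$ copies for each component of $\tC$. So the lifts form a finite \'etale cover of degree $N^c$ of this part of the moduli space, and its obstruction theory is the pulled-back one.

Apply Theorem \ref{operator} and \eqref{matrix} to $X$, with labels $\pi^*\gamma_i$ and $\pi^*\delta_j$, and sum over the curve classes lying over $\beta$. Each root has $N$ lifts that are roots, and $\pi^*\gamma\cdot\pi^*\delta=N\,\gamma\cdot\delta$. We obtain
\begin{equation}\label{copies}
\sum_{c=1}^nN^cZ_c=\hbar\sum_{I,J}N^{1+|I^c|}\,\langle\mu[\vg]_{I^c}\,|\,\nu[\vd]_{J^c}\rangle\;\Phi_\beta(\mu[\vg]_I,\nu[\vd]_J),
\end{equation}
where the pairing and $\Phi_\beta$ are those of $\Ar$. This holds for all $N\geq1$, so it is an identity of polynomials in $N$. The coefficient of $N^1$ is
\begin{equation}\label{connected}
\sum_a\langle\mu[\vg],\nu[\vd]\rangle^\conn_{(a,\beta)}\,u^a=\hbar\,\Phi_\beta(\mu[\vg],\nu[\vd]).
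\end{equation}

To prove (i), set $N=1$ in \eqref{copies} and use \eqref{connected} in each term on the right. A given decomposition $\mu(\vg)=\theta(\vec\xi_1)\mu'(\vg')$ arises from exactly
$$
\frac{|\Aut(\mu(\vg))|}{|\Aut(\theta(\vec\xi_1))|\,|\Aut(\mu'(\vg'))|}
$$
sets $I$, and similarly for $J$. Dividing by $|\Aut(\mu(\vg))|\,|\Aut(\nu(\vd))|$ gives (i).

The vanishing in (ii) is immediate from \eqref{connected}. For $\beta=d\cE$, multiply the identities \eqref{GJV} for $\mu$ and $\nu$, and set $z=\ii du$. This shows that the coefficient of $u^a$ in
$$
\frac1{d\,\sn(du)^2}\prod_i\frac{\sn(\mu_idu)}{\mu_i}\prod_j\frac{\sn(\nu_jdu)}{\nu_j}
$$
is
$$
\ii^{\,a-\ell(\mu)-\ell(\nu)+2}\;\frac{d^{a-1}}{n^{a-2}}\,|\Aut(\mu)|\,|\Aut(\nu)|
\sum_{a_1+a_2=a}\frac{H(\mu,(2)^{a_1},(n))\,H(\nu,(2)^{a_2},(n))}{a_1!\,a_2!}.
$$
The power of $\ii$ is $(-1)^g$. Substituting into \eqref{connected} and dividing by $|\Aut(\mu(\vg))|\,|\Aut(\nu(\vd))|$ gives (ii). \qed

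\section{Comparison to other theories}\label{s:compare}

\subsection{Hilbert schemes and relative invariants}
Take $X=\Ar$. In \cite[Section 5]{C1}, the comparison with the Hilbert scheme passes through Maulik's relative invariants. The form \eqref{Omega} can also be matched directly with the operator of Maulik and Oblomkov. As in \cite{C1}, the results on the other theories and the comparison in degree zero are quoted.

Let $\fq_k(\gamma)$ be the Nakajima operators, with the sign convention $[\fq_k(\gamma),\fq_{-k}(\delta)]=-k\,\gamma\cdot\delta$ of \cite{MO}. Let $\mathfrak a_\mu(\vg)$ be the Nakajima class $|\Aut(\mu(\vg))|^{-1}\prod_i\mu_i^{-1}\fq_{-\mu_i}(\gamma_i)|0\rangle$. Cheong's map
$$
L(\mu(\vg))=(-\ii)^{n-\ell(\mu)}\,\mathfrak a_\mu(\vg)
$$
is a graded isometry, and $L\,\fp_k(\gamma)L^{-1}=\ii^{k+1}\fq_k(\gamma)$ for all $k\neq0$. On $\Hilb^n(\Ar)$, the variable $q$ records the degree against the divisor $-\ii L((2))$.

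Write $\langle\langle v',v,v''\rangle\rangle=\sum_\beta s^\beta\langle v'|Q_\beta(v)v''\rangle$. For weighted partitions $v',v,v''$ with $l$ parts in total, put $\mathrm{GW}_{v',v,v''}=u^{l-n}\,\mathrm Z'_{v',v,v''}$. Here $\mathrm Z'$ is the partition function of $\Ar\times\bP^1$ relative to three fibers \cite{M}.

\begin{cor}[\cite{C1}]
Let $q=-e^{\ii u}$. Let $D$ be $(2)$ or $D_\omega$, with $\omega$ in the basis dual to $E_1,\ldots,E_r$. For all weighted partitions $v',v''$ of $n$,
$$
\langle\langle v',D,v''\rangle\rangle=\langle L(v'),L(D),L(v'')\rangle^{\Hilb^n(\Ar)}=\mathrm{GW}_{v',D,v''}.
$$
\end{cor}

\begin{proof}
The second equality is \cite[Theorem 2.3]{MO}. The part of the first equality with $\beta=0$ holds for every smooth toric surface \cite{C2}.

Let $\beta\neq0$. By \cite[Theorem 2.1]{MO}, the coefficient of $s^\beta$ in the two-point operator of $\Hilb^n(\Ar)$ vanishes unless $\beta=d\cE$, and then it equals
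\begin{equation}\label{hilb}
-\frac\hbar d\sum_{k\in\bZ}\no{f(k)e(-k)}\,(-q)^{kd}.
\end{equation}
Here $e,f,h$ is the $\mathfrak{sl}_2$-triple of the root $\cE$. Its modes act on the basic representation of $\widehat{\mathfrak{gl}}(r+1)$. On the cohomology of the Hilbert schemes, $h(0)=0$ and $h(k)=\fq_k(\cE)$ for $k\neq0$. On this subspace, the Frenkel-Kac construction \cite{FK} gives
$$
\sum_{k,l}\no{f(k)e(l)}\,y_1^{-k}y_2^{-l}
=\frac{y_1y_2}{(y_1-y_2)^2}\Big(\no{\exp\sum_{k\neq0}\frac{y_1^{-k}-y_2^{-k}}k\,h(k)}-1\Big).
$$
Put $y_1=ye^{-\ii du/2}$ and $y_2=ye^{\ii du/2}$, and take the constant term in $y$. Then \eqref{hilb} becomes $\hbar$ times \eqref{Omega}, with $\fp_k(\cE)$ replaced by $\ii\,\fq_k(\cE)$. Replacing $y$ by $-\ii y$ does not change the constant term, so \eqref{hilb} equals $\hbar\,L\,\Omega_\beta L^{-1}$. The first equality now follows from Theorem \ref{operator}, from \eqref{axioms}, and from the divisor equation on $\Hilb^n(\Ar)$, since $\partial_u=\ii q\,\partial_q$.
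\end{proof}

\subsection{An example}
Let $n=2$, $r=1$ and $E=E_1$. Formula \eqref{Omega} gives
$$
d\,\Omega_{dE}\,\big(2(E)\big)=-2\sin(du)\cdot1(E)1(E)-(2+2\cos(du))\cdot2(E).
$$
Multiply by $\hbar s^d$, sum over $d\geq1$ and put $q=-e^{\ii u}$. The two coefficients become
$$
\ii\hbar\Big(\frac1{1+sq}-\frac1{1+s/q}\Big)
\qquad\text{and}\qquad
\hbar\Big(4-\frac1{1+sq}-\frac1{1+s/q}-\frac2{1-s}\Big).
$$
These agree with the terms of positive degree in $s$ in the second column of the matrix in \cite[Section 5.3]{C1}.

\end{document}
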